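\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Fast Convergence of Fictitious Play\\ for Diagonal Payoff Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fictitious Play (FP) is the dynamic in which two players repeatedly best-respond to each other's past play. Abernethy, Lai and Wibisono proved that in a zero-sum game with a positive diagonal payoff matrix, FP with lexicographic tie-breaking converges at rate $O(1/\sqrt{t})$, independently of the dimension. We give a short proof of their theorem. In place of their analysis of phase lengths, we use one quadratic potential, which grows at most linearly in time and dominates the squared cumulative duality gap whenever the players choose the same action. For entries at most $1$, the duality gap after $t$ rounds is at most $2/\sqrt{t}+1/t$. The constant $2$ is optimal, and the column player may break ties arbitrarily. We also give a short proof of the accompanying lower bound for the $n\times n$ identity matrix, improved from $\Omega(1/(n\sqrt{t}))$ to $\Omega(1/\sqrt{nt})$.
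\end{abstract}

\section{Introduction}

A two-player zero-sum game is specified by a matrix $A\in\R^{n\times n}$. The row player picks a distribution $x$ over the rows, the column player picks a distribution $y$ over the columns, and the first pays $x^\top Ay$ to the second. By von Neumann's theorem~\cite{vN28} there is an equilibrium, a pair of distributions from which neither player wishes to deviate.

Brown~\cite{Bro51} suggested looking for an equilibrium by \emph{Fictitious Play} (FP): the game is repeated, and each player always best-responds to the opponent's history. Robinson~\cite{Rob51} proved that this works, and her argument yields the rate $O(t^{-1/(2n-2)})$~\cite{Sha58}. Karlin~\cite{Kar59} conjectured the rate $O(t^{-1/2})$. Daskalakis and Pan~\cite{DP14} showed that adversarial tie-breaking can slow FP to $\Omega(t^{-1/n})$, even on the identity matrix. In contrast, Abernethy, Lai and Wibisono~\cite{ALW21} proved Karlin's rate for all positive diagonal matrices when ties are broken by a fixed order.

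To our knowledge, theirs has remained the only proof of this theorem. It divides the play into phases and computes how a vector of $n$ weights changes across each kind of phase. An induction compares the weights with the duality gap, a second comparison shows that phases are long when the gap is large, and an extremal inequality for weighted sums turns the resulting recurrence into a rate.

The purpose of this paper is to show that no estimate on the length of a phase is needed. We exhibit a potential that increases by at most $4L$ across a phase of length $L$, whatever $L$ is, and the theorem follows by telescoping. The proof consists of this one inequality and two elementary observations about the dynamic. It relies on no outside results.

\subsection{Related work}

\paragraph{Fictitious Play.}
The closest work is~\cite{ALW21}, and we take several ideas from it. The distinction between sync and split rounds comes from there, and our Lemmas~\ref{lem:gap} and~\ref{lem:transfer} are versions of observations made there. Our vector $z$ is obtained by subtracting their weights from the duality gap, and our lower bound uses their way of counting the increases of the gap. The main new step is the potential inequality of Lemma~\ref{lem:potential}.

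Lazarsfeld, Piliouras, Sim and Wibisono~\cite{LPSW25} proved Karlin's rate for weighted rock-paper-scissors games with symmetric initialization, also through an analysis of phases. For general matrices the conjecture fails even when no ties occur after the first round. Wang~\cite{Wan25} found a game with rate $\Omega(t^{-1/3})$, and Abernethy, Lazarsfeld and Wibisono~\cite{ALW26} obtained the rate $\Theta(t^{-1/k})$ for every integer $k\ge2$.

\paragraph{No-regret dynamics.}
Our potential is the squared norm of the positive part of a vector. This form is borrowed from Blackwell's approachability theorem~\cite{Bla56} and the regret matching procedure of Hart and Mas-Colell~\cite{HM00}. In those works the vector records regrets or payoffs, and the strategy is designed to control the potential in every round. Here the vector is a corrected difference of the two players' action counts. Its potential can change greatly in a single round, but the large changes cancel over a phase.

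\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $\Delta_n$ for the probability simplex in $\R^n$, $e_k$ for the $k$th standard basis vector, and $I_n$ for the identity matrix. For a vector $v$, its largest and smallest entries are $\max v$ and $\min v$. Inequalities between vectors are entrywise. For $u\in\R$ we put $u_+=\max\{u,0\}$ and $u_+^2=(u_+)^2$.

\subsection{The duality gap}

For $x,y\in\R^n$, the \emph{duality gap} is
\[
\psi(x,y)=\max\,(A^\top x)-\min\,(Ay).
\]
If $x,y\in\Delta_n$, then $\max(A^\top x)\ge x^\top Ay\ge\min(Ay)$. So the gap is nonnegative on $\Delta_n\times\Delta_n$, and there it vanishes exactly at the equilibria.

\subsection{Fictitious Play}

FP begins at an arbitrary $(x^{(1)},y^{(1)})\in\Delta_n\times\Delta_n$. In round $t\ge1$ the players form the vectors $p^{(t)}=Ay^{(t)}$ and $q^{(t)}=A^\top x^{(t)}$, and then update
\begin{align*}
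x^{(t+1)}&=x^{(t)}+e_{i^{(t)}}, & i^{(t)}&\in\arg\min_{k\in[n]}p^{(t)}_k,\\
y^{(t+1)}&=y^{(t)}+e_{j^{(t)}}, & j^{(t)}&\in\arg\max_{k\in[n]}q^{(t)}_k.
\end{align*}

\begin{assumption}\label{as:lex}
The row player has a fixed priority order on $[n]$ and always plays the best response of highest priority. The column player may play any best response.
\end{assumption}

This includes the lexicographic tie-breaking of~\cite{ALW21}, in which each of the two players has a fixed order. We abbreviate
\[
\psi_t=\psi(x^{(t)},y^{(t)})=\max q^{(t)}-\min p^{(t)},
\qquad d^{(t)}=x^{(t)}-y^{(t)}.
\]
The empirical strategies $\hat x^{(t)}=x^{(t)}/t$ and $\hat y^{(t)}=y^{(t)}/t$ lie in $\Delta_n$, and their duality gap is $\psi_t/t$.

\section{Main Results}

\subsection{Upper bound in the diagonal case}

The first result is the main theorem of~\cite{ALW21}, where the proof gives the bound $8A_{\max}/\sqrt t$.

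\begin{theorem}\label{thm:upper}
Let $A$ be diagonal with $0<A_{kk}\le A_{\max}$ for every $k\in[n]$, and let Assumption~\ref{as:lex} hold. For every starting point in $\Delta_n\times\Delta_n$ and every $t\ge1$,
\[
\psi(\hat x^{(t)},\hat y^{(t)})\le A_{\max}\Big(\frac{2}{\sqrt t}+\frac1t\Big)\le\frac{3A_{\max}}{\sqrt t}.
\]
\end{theorem}

The proof is in Section~\ref{sec:upper}. The idea is easiest to see for $A=I_n$. Whenever both players choose the same action $k$, the gap equals $d_k$. Suppose they agree on $j$ in round $s$, disagree for $L$ rounds, and then agree on $i$ in round $t$. It turns out that these rounds simply move $L$ units from $d_j$ to $d_i$. Thus $d_j$ goes from $\psi_s$ to $\psi_s-L$, while $d_i$ goes from $\psi_t-L$ to $\psi_t$, and
\[
\|d^{(t)}\|_2^2-\|d^{(s)}\|_2^2
=\psi_t^2-(\psi_t-L)^2+(\psi_s-L)^2-\psi_s^2
=2L(\psi_t-\psi_s).
\]
The terms $L^2$ have cancelled. The gap grows by at most $2$ from one agreement to the next, so $\|d\|_2^2$ grows by at most $4$ per elapsed round, and $\psi_t=O(\sqrt t)$. For other diagonal matrices we shift the entries of $d$ and take positive parts.

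\subsection{Lower bounds in the identity case}

The next two results show that Theorem~\ref{thm:upper} is tight. They play no part in its proof, and are proved in Section~\ref{sec:lower}. The first sharpens the bound $\Omega(1/(n\sqrt t))$ of~\cite{ALW21}.

\begin{theorem}\label{thm:lower}
Let $A=I_n$ with $n\ge2$, let $x^{(1)}$ and $y^{(1)}$ be vertices of $\Delta_n$, and let Assumption~\ref{as:lex} hold. For every $t\ge1$,
\[
\psi(\hat x^{(t)},\hat y^{(t)})\ge\frac{1}{\sqrt{5nt}}.
\]
\end{theorem}

The second shows that the leading constant $2$ cannot be lowered in a bound valid for all $n$.

\begin{proposition}\label{prop:sharp}
Let $A=I_n$ and $x^{(1)}=y^{(1)}=e_1$, and let both players break ties in favor of the smallest index. If $t=m^2$ for an integer $1\le m<n$, then
$\psi(\hat x^{(t)},\hat y^{(t)})=2/\sqrt t-1/t$.
\end{proposition}

\section{Analysis of Fictitious Play}

Here we state the three lemmas behind Theorem~\ref{thm:upper}. Dividing $A$ by $A_{\max}$ preserves best responses and divides the gap by $A_{\max}$. We therefore assume from now on that
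\[
A=\operatorname{diag}(a_1,\dots,a_n),\qquad 0<a_k\le1.
\]
In particular, $0\le\psi_1\le1$.

\subsection{Sync and split rounds}

\begin{definition}[Sync and split rounds~\cite{ALW21}]
The \emph{type} of round $t$ is the pair $(i^{(t)},j^{(t)})$. The round is \emph{sync} if the two actions are equal and \emph{split} otherwise.
\end{definition}

A round of type $(i,j)$ adds $a_j$ to $p_j$ and $a_i$ to $q_i$, and changes no other entry of $p$ or $q$. If $i\ne j$, then $i$ is still a minimizer of $p$ afterwards, and no new minimizer appears. So Assumption~\ref{as:lex} gives
\begin{equation}\label{eq:stay}
i^{(t+1)}=i^{(t)}\quad\text{whenever round $t$ is split.}
\end{equation}
The upper bound uses nothing else about tie-breaking. Our two observations about the dynamic are as follows.

\begin{lemma}\label{lem:gap}
For all $t\ge1$ we have $\psi_t\le\psi_{t+1}\le\psi_t+1$. If rounds $t$ and $t+1$ are both split, then $\psi_{t+1}=\psi_t$.
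\end{lemma}

\begin{lemma}\label{lem:transfer}
Let round $s$ have type $(j,j)$, let $t>s$, and put $i=i^{(t)}$. If the $L=t-s-1$ rounds strictly between $s$ and $t$ are all split, then
\[
d^{(t)}=d^{(s)}+L(e_i-e_j).
\]
\end{lemma}

\subsection{The potential}

\begin{definition}[Potential]
For $t\ge1$ and $k\in[n]$, let
\[
z^{(t)}_k=d^{(t)}_k-\Big(\frac1{a_k}-1\Big)\psi_t,
\qquad
\Phi_t=\sum_{k=1}^n\big(z^{(t)}_k\big)_+^2.
\]
\end{definition}

The shift makes sync rounds behave as they do for the identity matrix. If round $t$ has type $(k,k)$, then $\psi_t=q^{(t)}_k-p^{(t)}_k=a_kd^{(t)}_k$. Since $\psi_t\ge0$, in such a round
\begin{equation}\label{eq:sync}
z^{(t)}_k=\psi_t\qquad\text{and}\qquad\psi_t^2\le\Phi_t.
\end{equation}

\begin{lemma}\label{lem:potential}
If $s$ is a sync round and $t$ is the next sync round, then $\Phi_t-\Phi_s\le4(t-s-1)$.
\end{lemma}

\section{Proofs for the upper bound}\label{sec:upper}

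\subsection{Proof of Lemma~\ref{lem:gap}}

Let round $t$ have type $(i,j)$. It increases both $q_j$ and $p_i$ by $A_{ij}$, so $\psi_{t+1}\ge q^{(t+1)}_j-p^{(t+1)}_i=\psi_t$. It does not decrease $\min p$, and it increases $\max q$ by at most $1$, so $\psi_{t+1}\le\psi_t+1$. If rounds $t$ and $t+1$ are both split, then $j^{(t+1)}\ne i^{(t+1)}=i$ by~\eqref{eq:stay}. The maximum of $q^{(t+1)}$ is then attained at an entry that round $t$ did not change, so $\max q$ does not increase and $\psi_{t+1}=\psi_t$. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

Round $s$ leaves $d$ unchanged and makes $j$ the unique maximizer of $q$. By~\eqref{eq:stay}, the row player plays $i$ in each of the next $L$ rounds, so they change no entry of $q$ other than $q_i$. In these rounds the column player can therefore only play $i$ or $j$. Since they are split, all of them have type $(i,j)$. \qed

\subsection{Proof of Lemma~\ref{lem:potential}}

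Let rounds $s$ and $t$ have types $(j,j)$ and $(i,i)$, and let $L=t-s-1$. By Lemma~\ref{lem:gap}, between times $s$ and $t$ the gap can change only in the steps $s\to s+1$ and $t-1\to t$, and so $0\le\psi_t-\psi_s\le2$. Since $1/a_k-1\ge0$ for every $k$, Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:z}
z^{(t)}\le z^{(s)}+L(e_i-e_j).
\end{equation}
If $i=j$, then no term of $\Phi$ increases and we are done. If $i\ne j$, then no term with $k\notin\{i,j\}$ increases, while~\eqref{eq:sync} and~\eqref{eq:z} give
\[
z^{(t)}_i=\psi_t,\qquad z^{(s)}_i\ge\psi_t-L,\qquad
z^{(s)}_j=\psi_s,\qquad z^{(t)}_j\le\psi_s-L.
\]
The function $u\mapsto u^2-(u-L)_+^2$ has derivative $2\min\{u,L\}\le2L$. Hence
\[
\Phi_t-\Phi_s\le\big[\psi_t^2-(\psi_t-L)_+^2\big]-\big[\psi_s^2-(\psi_s-L)_+^2\big]\le2L(\psi_t-\psi_s)\le4L,
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

We must show that $\psi_t\le2\sqrt t+1$. If rounds $1,\dots,t$ are all split, then $\psi_t=\psi_1\le1$ by Lemma~\ref{lem:gap}. Otherwise let $r$ be the first sync round and $s$ the last one among them.

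By Lemma~\ref{lem:gap}, $\psi_r\le\min\{r,2\}$, so $\psi_r^2\le 2r$. By~\eqref{eq:stay}, the row player plays only $i^{(r)}$ up to round $r$, so $z^{(r)}_k\le x^{(r)}_k=x^{(1)}_k$ for $k\ne i^{(r)}$. With~\eqref{eq:sync} this gives $\Phi_r\le\psi_r^2+1\le4r$.

Summing Lemma~\ref{lem:potential} from round $r$ to round $s$ now gives $\Phi_s\le4s$. By Lemma~\ref{lem:gap} and~\eqref{eq:sync},
\[
\psi_t\le\psi_s+1\le\sqrt{\Phi_s}+1\le2\sqrt t+1,
\]
which proves the theorem. \qed

\section{Proofs for the lower bounds}\label{sec:lower}

Throughout this section $A=I_n$ with $n\ge2$, and both players start at vertices of $\Delta_n$. The iterates are then integer vectors, $\psi_t=\max x^{(t)}-\min y^{(t)}$, and $\psi_1=1$. In particular, $d^{(t)}_k\le\psi_t$ for all $k$.

\subsection{The counts stay balanced}

\begin{lemma}\label{lem:balance}
For all $t\ge1$ we have $\max x^{(t)}-\min x^{(t)}\le2\psi_t$.
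\end{lemma}

\begin{proof}
It suffices to show that $d^{(t)}_k\ge-\psi_t$ for all $k$, because then $x^{(t)}_k\ge\min y^{(t)}-\psi_t=\max x^{(t)}-2\psi_t$. We use strong induction on $t$. The case $t=1$ is clear, so let $t\ge2$ and $i=i^{(t)}$.

Suppose no round before $t$ is sync. Then the row player has played only $i$, and in round $1$ the column player played the action on which $x^{(1)}$ is supported. Thus $d^{(t)}_k\le0$ for all $k\ne i$. The entries of $d^{(t)}$ sum to zero, so each is at least $-d^{(t)}_i\ge-\psi_t$.

Otherwise let $s$ be the last sync round before $t$, with type $(j,j)$. All entries of $d^{(s)}$ are at least $-\psi_s\ge-\psi_t$. By Lemma~\ref{lem:transfer}, only entry $j$ can have decreased since then, and only if $i\ne j$. In that case
\[
d^{(t)}_j=d^{(s)}_j+d^{(s)}_i-d^{(t)}_i\ge\psi_s-\psi_s-\psi_t=-\psi_t.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

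Cut rounds $1,\dots,t-1$ into maximal \emph{runs} on which the row player's action is constant. During a run on action $i$, the difference $x_i-x_k$ for any $k\ne i$ grows by $1$ per round. By Lemmas~\ref{lem:gap} and~\ref{lem:balance} it stays in $[-2\psi_t,2\psi_t]$. So every run has length at most $4\psi_t$.

Suppose the row player plays $j$ in round $s$ and an action $i$ of lower priority in round $s+1$. Round $s$ is sync by~\eqref{eq:stay}, so it increases $\max x$ by $1$. Since $j$ is passed over in round $s+1$, we have $y^{(s+1)}_i<y^{(s+1)}_j=\min y^{(s)}+1$. By integrality, $\min y$ does not increase, and $\psi_{s+1}=\psi_s+1$.

Hence there are at most $\psi_t-1$ such switches between our runs. They cut the list of runs into at most $\psi_t$ groups. Within a group the priority strictly rises from run to run, so a group has at most $n$ runs. Therefore $t\le1+4n\psi_t^2\le5n\psi_t^2$, that is, $\psi_t/t\ge1/\sqrt{5nt}$. \qed

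\subsection{Proof of Proposition~\ref{prop:sharp}}

We claim that for $1\le m\le n$,
\[
x^{(m^2)}=\sum_{k=1}^m(2k-1)e_k,\qquad
y^{(m^2)}=e_m+\sum_{k=1}^{m-1}(2k+1)e_k.
\]
This holds for $m=1$. If it holds for some $m<n$, then starting at round $m^2$ there are $2m$ rounds of type $(m+1,m)$, followed by one of type $(m+1,m+1)$. These $2m+1$ rounds produce the claimed state at time $(m+1)^2$. For $m<n$ we have $\min y^{(m^2)}=0$, so $\psi_{m^2}=2m-1$. Dividing by $t=m^2$ finishes the proof. \qed

\section{Discussion}

The proof of Theorem~\ref{thm:upper} depends on tie-breaking only through~\eqref{eq:stay}. It therefore also covers any rule under which the row player keeps an action for as long as it remains a best response. Conversely, a trajectory that is slower than $O(t^{-1/2})$, such as those of~\cite{DP14} for $n\ge3$, must contain a round in which the row player abandons an action whose loss has not changed.

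Two questions remain. For the identity matrix, Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor of order $\sqrt n$. Proposition~\ref{prop:sharp} shows that the upper bound can be attained, up to lower-order terms, at times below $n^2$, but we do not know the correct dependence on $n$ as $t\to\infty$. More broadly, it is open which payoff matrices satisfy Karlin's rate~\cite{ALW26}. It would be interesting to find further classes that admit a quadratic potential like $\Phi$.

\end{document}
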